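\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ISE}{{\scriptscriptstyle\mathrm{ISE}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\eps}{\varepsilon}

\title[From unicellular maps to trees with triples]{A short proof of the
correspondence between unicellular maps and trees with triples.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapuy proved that a dominant unicellular map of genus $g$ can be opened into a
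plane tree in exactly $2^gg!$ ways, and that the opened maps are in bijection
with plane trees carrying $g$ triples of vertices. We give a short proof of this
theorem. It rests on a sum of lengths along the face, and on a description of
the core which holds for every way of slicing a map into a tree.

The same description, with one elementary estimate on plane trees, shows that
almost all unicellular maps are dominant, with or without labels. We thus also
recover Chapuy's formula for the constant $t_g$ in terms of the ISE, and his
limit theorem for the profile and radius, using neither schemes nor generating
series.
\end{abstract}

\maketitle

\section{Introduction.}

Bender and Canfield (\cite{BC}) proved that there are asymptotically
$t_gn^{5(g-1)/2}12^n$ rooted maps with $n$ edges on the orientable surface of
genus $g$. The Marcus--Schaeffer bijection (\cite{CMS}) encodes these maps by
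labelled maps with a single face, also called \emph{unicellular}, on the same
surface. In \cite{Ch10}, Chapuy went from there to the plane. His main theorem
is a bijection between \emph{dominant} unicellular maps, equipped with one of
their $2^gg!$ \emph{opening sequences}, and plane trees with $g$ triples of
vertices. From its labelled version he deduced the formula
$$
t_g=\frac{2}{2^{5g/2}g!\sqrt\pi}\,
\E\left[\left(\int_{\mathbb R}f_\ISE(x)^3dx\right)^g\right],
$$
where $f_\ISE$ is the density of the Integrated Superbrownian Excursion, as well
as the limiting profile and radius of quadrangulations of genus $g$.

The construction has since been extended in two directions. Chapuy
(\cite{Ch11}) treated all unicellular maps, by means of \emph{trisections}. This
requires following the linear order of the half-edges through a gluing, and
separating two types of trisections. The tree model of Chapuy, F\'eray and Fusy
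(\cite{CFF}) is built on that result. Bernardi and Chapuy (\cite{BeCh}) treated
non-orientable surfaces, starting from maps with degrees $1$ and $3$. Like
\cite{Ch10}, they reach general maps through the decomposition into
\emph{schemes} of \cite{CMS}.

The purpose of this paper is to prove the theorems of \cite{Ch10}, for the very
same bijection, with fewer means. We simplify three points.
\begin{itemize}
\item The factor $2^gg!$ comes from adding up lengths along the face. This
replaces the pairing of ascents with descents in \cite{Ch10,Ch11}, and its
exceptional case at the root.
\item \emph{However} a map is sliced into a tree, its core is the subtree
spanned by the sliced vertices. The two sides of the bijection then become two
descriptions of one set, and there are no separate opening and closing
procedures to analyse.
\item As this applies to non-dominant maps too, we can count those on the side
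of trees. One estimate then replaces the three singularity analyses of
\cite{Ch10} (for schemes, skeletons and labelled skeletons), and the domination
theorem that \cite{Ch10} quotes from \cite{CMS}.
\end{itemize}

The statements and the main definitions are those of \cite{Ch10}. Other borrowed
ideas are credited where they are used. The proof of the bijection is
self-contained. For the applications we quote, as \cite{Ch10} does, the
Marcus--Schaeffer bijection and two limit theorems on \emph{plane} labelled
trees.

\medskip
{\bf Organization of the paper:} Section~\ref{sec:maps} fixes the notation,
Section~\ref{sec:key} counts the opening sequences, and Section~\ref{sec:bij}
proves the main theorem. The remaining sections draw its consequences:
domination in Section~\ref{sec:dom}, the formula for $t_g$ in
Section~\ref{sec:lab}, and the profile in Section~\ref{sec:profile}.

\section{Maps.}
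\label{sec:maps}

\subsection{Definitions}

A \emph{map} with $n\geq1$ edges is given by two permutations $\alpha,\beta$ of
a set of $2n$ \emph{half-edges}, $\alpha$ being an involution with no fixed
point. Its \emph{edges}, \emph{vertices} and \emph{faces} are the cycles of
$\alpha$, $\beta$ and $\gamma=\beta\alpha$ (we compose from right to left). Our
maps have a distinguished \emph{root} half-edge, and are taken up to
root-preserving relabelling. A map is \emph{unicellular} if $\gamma$ is a single
cycle. It is then connected and has $n+1-2g$ vertices, where $g$ is its
\emph{genus}. For $g=0$ it is a \emph{plane tree}.

The \emph{core} of a unicellular map is the largest set of edges in which no
vertex has degree exactly one. It is what remains when leaves are deleted for as
long as possible.

\begin{definition}
A unicellular map is \emph{dominant} if each vertex carries at most three
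half-edges of the core. The vertices that carry three are its \emph{nodes}.
\end{definition}

\subsection{Slicing and gluing}

If $a,b,c$ are distinct letters and $A,B,C$ are possibly empty words, the
following identities hold in cycle notation:
\begin{equation}\label{eq:three}
\begin{aligned}
(a\,c\,b)\circ(a\,A\,b\,B\,c\,C)&=(a\,A)(b\,B)(c\,C),\\
(a\,b\,c)\circ(a\,A\,b\,B\,c\,C)&=(a\,A\,c\,C\,b\,B).
\end{aligned}
\end{equation}
Let $a,b,c$ be three half-edges of one vertex, in this cyclic order. To
\emph{slice} the map at $\{a,b,c\}$ is to replace $\beta$ by $(a\,c\,b)\beta$,
which cuts that vertex in three. The inverse operation is called \emph{gluing}.
Three half-edges at distinct vertices have two gluings, one for each $3$-cycle
on them. In all cases $\gamma$ is multiplied by the same $3$-cycle as $\beta$.

In a unicellular map, three half-edges of one vertex are \emph{intertwined} if
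their cyclic orders in $\beta$ and in $\gamma$ are opposite. Applying
\eqref{eq:three} to $\gamma$ gives the following observation of
\cite{Ch10,Ch11}.

\begin{lemma}\label{lem:three}
In a unicellular map:
\begin{itemize}
\item[(i)] a slicing gives a unicellular map if and only if its three half-edges
are intertwined;
\item[(ii)] of the two gluings of three half-edges at distinct vertices, exactly
one gives a unicellular map.
\end{itemize}
\end{lemma}

The number of vertices changes by two, so the genus goes down by one in (i) and
up by one in (ii).

\section{Laps around the face: the key lemma.}
\label{sec:key}

Consider a unicellular map of genus $g$ with $n$ edges, and view its face as a
circular track of length $2n$. Let $\delta(h,h')$ be the least $k\geq1$ such
that $\gamma^k(h)=h'$. If we run from a half-edge $h$ of a vertex $v$ to
$\beta h$, then to $\beta^2h$, and so on until we have gone once around $v$, we
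complete a whole number of laps, namely
$$
w(v)=\frac1{2n}\sum_{h\in v}\delta(h,\beta h).
$$
We have $w(v)=1$ exactly when $\beta$ and $\gamma$ induce the same cyclic order
on $v$, that is, when $v$ has no intertwined triple. If $v$ consists of three
intertwined half-edges, then $w(v)=2$.

\begin{lemma}\label{lem:laps}
One has $\sum_v(w(v)-1)=2g$.
\end{lemma}

\begin{proof}
Since $\beta h=\gamma(\alpha h)$ and $\alpha h\neq h$, we have
$\delta(h,\beta h)=\delta(h,\alpha h)+1$. Moreover
$\delta(h,\alpha h)+\delta(\alpha h,h)=2n$. Each of the $n$ edges thus
contributes $2n+2$ to $\sum_h\delta(h,\beta h)$, so that $\sum_vw(v)=n+1$.
Subtract the number $n+1-2g$ of vertices.
\end{proof}

This statement is a root-free form of the trisection lemma of \cite{Ch11}: in
the language of that paper, $w(v)$ is the number of down-steps at $v$.

A node $v$ of a dominant map $\fm$ is \emph{intertwined} if its three core
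half-edges are. Slicing at them gives a unicellular map $\fm\setminus v$ of
genus $g-1$. This map is again dominant: merging vertices cannot create a vertex
of degree one in a set of edges, so the core of $\fm\setminus v$ is contained in
that of $\fm$.

\begin{definition}
An \emph{opening sequence} of a dominant map $\fm_g$ of genus $g$ is a sequence
$(v_1,\dots,v_g)$ such that, for $i=g,\dots,1$, the vertex $v_i$ is an
intertwined node of $\fm_i$, where $\fm_{i-1}=\fm_i\setminus v_i$. An
\emph{opened map} is a dominant map with a chosen opening sequence.
\end{definition}

\begin{proposition}\label{prop:count}
A dominant map of genus $g\geq1$ has $2g$ intertwined nodes, and $2^gg!$ opening
sequences.
\end{proposition}

\begin{proof}
Deleting a leaf erases two consecutive elements of $\gamma$. It changes neither
the genus nor the cyclic orders of the other half-edges, so for the first claim
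we may assume that the map equals its core. Then $w(v)-1$ is $1$ at intertwined
nodes and $0$ elsewhere, and Lemma~\ref{lem:laps} applies. The second claim
follows by induction on $g$.
\end{proof}

\section{Towers and the bijection.}
\label{sec:bij}

From now on $g\geq1$ is fixed. The \emph{span} of a set $V$ of vertices of a
tree is the smallest subtree containing $V$. We call $V$ \emph{non-singular} if
its span has maximal degree at most three and has every element of $V$ as a
leaf. Each $u\in V$ then carries a single half-edge of the span, its
\emph{incoming half-edge}.

\begin{definition}
A \emph{tree with $g$ triples} is a plane tree with a list
$c_*=(c_1,\dots,c_g)$ of disjoint sets of three vertices, whose union is
non-singular.
\end{definition}

\begin{definition}
A \emph{tower} is a sequence $\fm_0,\dots,\fm_g$ of unicellular maps in which
$\fm_0$ is a tree and each $\fm_{i-1}$ is obtained by slicing $\fm_i$ at some
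triple $E_i$ of half-edges. Its \emph{top} is $\fm_g$. Its \emph{base} is
$(\fm_0,c_*)$, where $c_i$ is the set of vertices of $\fm_0$ that carry $E_i$.
\end{definition}

In a tower, the graph of $\fm_i$ is the tree $\fm_0$ in which each of
$c_1,\dots,c_i$ has been merged to a point. The half-edges of $E_j$ lie at three
distinct vertices of $\fm_{j-1}$. Hence $|c_j|=3$, and $c_j\neq c_i$ for $i<j$.
The sets $c_i$ may however overlap.

\begin{lemma}\label{lem:core}
In any tower, the core of $\fm_i$ is the edge set of the span $\fr_i$ of
$c_1\cup\dots\cup c_i$ in $\fm_0$. The top is dominant if and only if the base
is a tree with $g$ triples.
\end{lemma}

\begin{proof}
The edges outside $\fr_i$ form trees hanging from $\fr_i$. Only vertices of
$\fr_i$ are merged, so these trees still hang in $\fm_i$, and they disappear
when leaves are deleted. No leaf remains after that, since each leaf of $\fr_i$
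is merged with at least two other vertices of $\fr_i$. This proves the first
claim.

The degree of a vertex of $\fm_g$ in the core is therefore the sum of the
degrees in $\fr_g$ of the vertices merged into it. Each element of a triple
contributes at least one. So all these sums are at most three if and only if the
triples are disjoint, their elements are leaves of $\fr_g$, and the other
vertices of $\fr_g$ have degree at most three.
\end{proof}

An opened map defines a tower. We let $\Phi$ send it to the base of this tower.

\begin{theorem}[{\cite[Theorem 1]{Ch10}}]\label{thm:bij}
The mapping $\Phi$ is a bijection from opened maps of genus $g$ with $n$ edges
to trees with $g$ triples and $n$ edges. Its inverse glues, for $i=1,\dots,g$ in
turn, the incoming half-edges of $c_i$ in the only way that keeps a single face.
\end{theorem}

\begin{proof}
Consider a tower whose top is dominant or, equivalently, whose base is a tree
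with $g$ triples. A vertex of $c_i$ carries exactly one half-edge of $\fr_g$,
and at least one of $\fr_i\subseteq\fr_g$. Its only half-edge in $\fr_i$ is thus
the incoming one. By Lemma~\ref{lem:core}, the following conditions are
therefore equivalent:
\begin{itemize}
\item[(a)] the top is dominant, and each $E_i$ lies in the core of $\fm_i$;
\item[(b)] the base is a tree with $g$ triples, and each $E_i$ consists of the
incoming half-edges of $c_i$.
\end{itemize}
By Lemma~\ref{lem:three}(i), a tower satisfying (a) is the same thing as an
opened map. By Lemma~\ref{lem:three}(ii), which applies at each step because the
triples are disjoint, every tree with $g$ triples is the base of exactly one
tower satisfying (b).
\end{proof}

\section{Almost all unicellular maps are dominant.}
\label{sec:dom}

\subsection{Marked trees}

Set $p=3g$ and $\Cat_n=\frac1{n+1}\binom{2n}{n}$. Implied constants depend only
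on $g$. A \emph{marked tree} is a plane tree with $n$ edges and a list of
half-edges $h_1,\dots,h_p$, repetitions being allowed. Let $h_0$ be the root,
and $u_j$ the vertex that carries $h_j$. The marked tree is \emph{singular}
unless $u_1,\dots,u_p$ are distinct and form a non-singular set.

\begin{lemma}\label{lem:inj}
The non-dominant unicellular maps of genus $g$ with $n$ edges inject into the
singular marked trees. The graph of the map is obtained from its tree by merging
each triple $\{u_{3i-2},u_{3i-1},u_{3i}\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:laps}, a unicellular map of positive genus has an intertwined
triple. So every unicellular map of genus $g$ is the top of some tower. Choose
one, and mark in $\fm_0$ the elements of $E_1,\dots,E_g$, in this order. The
marked tree determines the tower by Lemma~\ref{lem:three}(ii). If the top is not
dominant, the marked tree is singular by Lemma~\ref{lem:core}.
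\end{proof}

Slicing is used in a similar way, as a mere injection, in \cite{Louf}. To count
marked trees we grow them one branch at a time, in the manner of Aldous's
line-breaking construction (\cite{Aldous}). Let $d_j$ be the distance from $u_j$
to the span of $\{u_0,\dots,u_{j-1}\}$. For $d=(d_1,\dots,d_p)$, put
$$
B(d)=\Cat_n\,n^{p/2}\prod_{j=1}^pe^{-d_j/\sqrt n}.
$$

\begin{lemma}\label{lem:graft}
There are $O(B(d))$ marked trees with a given vector $d$. If no $d_j$ is zero,
only $O(n^{-1/2}B(d))$ of them are singular.
\end{lemma}

\begin{proof}
For $0\leq j\leq p$, record $h_j$ by planting a flag numbered $j$ in the corner
just before it. Flags in the same corner are ordered by their numbers, and from
now on flags separate corners as edges do. Let $\fs_j$ be the span of
$\{u_0,\dots,u_j\}$, with the flags $0,\dots,j$. Then $\fs_0$ has one corner,
and $\fs_j$ is obtained by attaching, in a corner of $\fs_{j-1}$, a path of
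$d_j$ edges ending with a flag. With $L=\sum d_j\leq n$, the tree $\fs_p$ has
$q=2L+p+1$ corners. There are thus at most $q^{p-1}$ possibilities for $\fs_p$.

Call a corner \emph{plain} if its vertex has exactly two edges and no flag. Each
step adds at most five to the number of other corners, so $\fs_{j-1}$ has at
most $5p$ of them. Suppose that no $d_j$ is zero. If steps $2,\dots,p$ all use
plain corners, then the $u_j$ are distinct leaves of $\fs_p$ and no vertex of
$\fs_p$ has more than three edges, so the marked tree is not singular. This
leaves $O(q^{p-2})$ possibilities for $\fs_p$ in the singular case.

The marked tree is completed by attaching a plane tree, possibly without edges,
in each corner of $\fs_p$. Put $N=2n+p+1$. By the ballot formula, the number of
lists of $q$ plane trees with $n-L$ edges in total is
$$
K=\frac qN\binom{N}{(N-q)/2}=O\left(\Cat_n\,q\,e^{-q^2/(4N)}\right).
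$$
For the estimate, start from the central binomial coefficient, and note that
$b_k=\binom N{(N-k)/2}$ satisfies
$b_{k+2}/b_k=\frac{N-k}{N+k+2}\leq e^{-(k+1)/N}$ for $0\leq k\leq N-2$.
Finally, let $x=q/\sqrt n\geq L/\sqrt n$. For $s\in\{p-1,p\}$ we get
$$
q^{s-1}K=O\left(\Cat_n\,n^{s/2}x^se^{-x^2/(4p+12)}\right)
=O\left(\Cat_n\,n^{s/2}e^{-x}\right),
$$
which gives both bounds.
\end{proof}

\subsection{Enumerative corollaries}

\begin{corollary}
The number of unicellular maps of genus $g$ with $n$ edges, and the number of
dominant ones, are both
$$
\frac{n^{3g-3/2}4^n}{12^gg!\sqrt\pi}\left(1+O(n^{-1/2})\right).
$$
\end{corollary}

\begin{proof}
We have $\sum_{k\geq0}e^{-k/\sqrt n}=O(n^{1/2})$, and the term $k=0$ equals $1$.
Summing Lemma~\ref{lem:graft} over $d$ thus gives $O(\Cat_nn^{p-1/2})$ singular
marked trees. This bounds the number of non-dominant maps, by
Lemma~\ref{lem:inj}. It also bounds the number of trees with a singular list of
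$p$ vertices, since every vertex carries a half-edge. Hence there are
$6^{-g}\Cat_nn^{p}(1+O(n^{-1/2}))$ trees with $g$ triples. By
Theorem~\ref{thm:bij} and Proposition~\ref{prop:count}, it remains to divide by
$2^gg!$.
\end{proof}

\begin{corollary}[\cite{WL}]
There are $\frac{2(6g-3)!}{12^gg!(3g-2)!}$ unicellular maps of genus $g$ with
all vertices of degree three.
\end{corollary}

\begin{proof}
Under $\Phi$, the openings of these maps correspond to the trees with degrees
$1$ and $3$ whose $3g$ leaves are divided into a list of triples. There are
$\Cat_{3g-2}$ such trees rooted at a leaf, hence $\frac{12g-6}{3g}\Cat_{3g-2}$
rooted anywhere. Multiply by $(3g)!/6^g$ for the triples, and divide by $2^gg!$.
\end{proof}

\section{The labelled case: the constant $t_g$ and the ISE.}
\label{sec:lab}

\subsection{Labelled maps}

A unicellular map is \emph{labelled} if its vertices carry integers $\ell(v)$,
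equal to $0$ at the root vertex and differing by at most one along each edge.
Let $\mathcal L_{g,n}$ be the set of labelled unicellular maps of genus $g$ with
$n$ edges.

\begin{othertheorem}[\cite{CMS}]\label{thm:MS}
Rooted bipartite quadrangulations of genus $g$ with $n$ faces and a pointed
vertex are in bijection with $\{0,1\}\times\mathcal L_{g,n}$. The non-pointed
vertices correspond to the vertices $v$ of the labelled map, and lie at distance
$\ell(v)-\min\ell+1$ from the pointed one.
\end{othertheorem}

These quadrangulations have $n+2-2g$ vertices. Without the pointing, they are in
bijection with the set $\mathcal M_{g,n}$ of connected rooted maps of genus $g$
with $n$ edges, by Tutte's classical construction (see \cite{CMS}). Therefore
\begin{equation}\label{eq:ML}
(n+2-2g)\,|\mathcal M_{g,n}|=2\,|\mathcal L_{g,n}|.
\end{equation}

Let $\mathcal W_{g,n}$ be the set of labelled trees with $n$ edges and $g$
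triples, such that $\ell$ is constant on each triple. The labellings of the top
of a tower are exactly the labellings of $\fm_0$ that are constant on each
$c_i$. So Theorem~\ref{thm:bij} and Proposition~\ref{prop:count} give:

\begin{corollary}\label{cor:lab}
Gluing is a $2^gg!$-to-one mapping from $\mathcal W_{g,n}$ onto the set of
dominant elements of $\mathcal L_{g,n}$.
\end{corollary}

There are $A_n=3^n\Cat_n$ labelled trees with $n$ edges. Let $\ft_n$ be a
uniform one, $X_n(k)$ its number of vertices of label $k$, and
$S_n=\sum_kX_n(k)^3$. Call a list of vertices $u_1,\dots,u_p$ \emph{balanced} if
$\ell(u_{3i-2})=\ell(u_{3i-1})=\ell(u_{3i})$ for all $i$. The tree $\ft_n$ has
exactly $S_n^g$ balanced lists.

\begin{lemma}\label{lem:lab}
We have $\E[S_n^g]=O(n^{5g/2})$. The set $\mathcal L_{g,n}$ has
$O(A_nn^{5g/2-1/4})$ non-dominant elements. For every function $G$ of labelled
trees with $|G|\leq1$,
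$$
6^g\sum_{(\ft,c_*)\in\mathcal W_{g,n}}G(\ft)
=A_n\left(\E\left[S_n^g\,G(\ft_n)\right]+O(n^{5g/2-1/4})\right).
$$
\end{lemma}

\begin{proof}
Label a given marked tree uniformly at random, so that the increments along the
edges are independent and uniform in $\{-1,0,1\}$. Given the labels on the span
of $\{u_0,\dots,u_{j-1}\}$, the label of $u_j$ is a known integer plus $d_j$ new
increments. By the local limit theorem for this walk, it equals $\ell(u_{j-1})$
with probability $O((1+d_j)^{-1/2})$. Being balanced imposes this equality for
$2g$ of the $3g$ indices $j$. Now
$$
\sum_{k\geq0}e^{-k/\sqrt n}=O(n^{1/2}),\qquad
\sum_{k\geq0}\frac{e^{-k/\sqrt n}}{\sqrt{1+k}}=O(n^{1/4}).
$$
Summing Lemma~\ref{lem:graft} over $d$, we find that the number of balanced
labelled marked trees is
$$
O\left(A_n\,n^{3g/2}\,(n^{1/2})^g\,(n^{1/4})^{2g}\right)=O(A_nn^{5g/2}).
$$
For the singular ones, either some $d_j$ is zero and one of the sums is replaced
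by $1$, or Lemma~\ref{lem:graft} gives a further factor $n^{-1/2}$. Their number
is thus $O(A_nn^{5g/2-1/4})$, which with Lemma~\ref{lem:inj} proves the second
claim.

Both bounds hold all the more for lists of vertices. This gives the first claim,
and also the third, since each element of $\mathcal W_{g,n}$ corresponds to
$6^g$ balanced non-singular lists.
\end{proof}

\subsection{The formula for $t_g$}

Put $\kappa=2^{-1/4}3^{1/2}$ and $\eps=\kappa n^{-1/4}$. Let $\bar X_n$ be the
linear interpolation of $X_n$.

\begin{othertheorem}[{\cite[Theorems 2.1 and 3.6]{BMJ}}]\label{thm:BMJ}
The ISE has almost surely a continuous, compactly supported density $f_\ISE$.
The function $x\mapsto\bar X_n(x/\eps)/((n+1)\eps)$ converges in law to $f_\ISE$
in $C_0(\mathbb R)$, for the uniform norm.
\end{othertheorem}

We set $W=\int f_\ISE(x)^3dx$, which is almost surely positive and finite.

\begin{theorem}[{\cite[Theorems 2 and 3]{Ch10}}]\label{thm:tg}
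Let $\pi_n$ be the probability that $3g$ independent uniform vertices of $\ft_n$
form a balanced list. Then $|\mathcal M_{g,n}|\sim t_gn^{5(g-1)/2}12^n$, where
$$
t_g=\frac{2}{12^gg!\sqrt\pi}\lim_{n\to\infty}n^{g/2}\pi_n
=\frac{2}{2^{5g/2}g!\sqrt\pi}\,\E[W^g]\in(0,\infty).
$$
\end{theorem}

\begin{proof}
By Skorokhod's representation theorem, we may couple the $X_n$ so that the
convergence in Theorem~\ref{thm:BMJ} is almost sure. As $f_\ISE$ is uniformly
continuous, the probability densities
$f_n(x)=X_n(\lfloor x/\eps\rfloor)/((n+1)\eps)$ also tend to $f_\ISE$ uniformly,
hence in $L^1$ by Scheff\'e's lemma, hence in $L^3$. So, almost surely,
$$
W_n:=\frac{S_n}{(n+1)^3\eps^2}=\int f_n(x)^3dx\longrightarrow W.
$$
By Lemma~\ref{lem:lab} in genus $g+1$, the moments $\E[W_n^{g+1}]$ are bounded.
The $W_n^g$ are thus uniformly integrable, and $W_n^g\to W^g$ in $L^1$. This
gives
$$
(n+1)^{3g}\pi_n=\E[S_n^g]\sim\kappa^{2g}n^{5g/2}\,\E[W^g].
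$$
By Corollary~\ref{cor:lab} and Lemma~\ref{lem:lab} with $G=1$, we have
$12^gg!\,|\mathcal L_{g,n}|\sim A_n\E[S_n^g]$. We conclude with \eqref{eq:ML},
using $A_n\sim12^nn^{-3/2}/\sqrt\pi$ and $\kappa^2/12=2^{-5/2}$.
\end{proof}

In particular, the proportion of non-dominant maps in $\mathcal L_{g,n}$ is
$O(n^{-1/4})$.

\section{The profile and the radius.}
\label{sec:profile}

Let $\fq_n$ be uniform among the pointed quadrangulations of
Theorem~\ref{thm:MS}. Multiply the distances to its pointed vertex by $\eps$,
and let $P(\fq_n)$ be the pair formed by their empirical measure (the
\emph{profile}) and their maximum (the rescaled \emph{radius}). For a labelled
tree $\ft$ with $n$ edges, define $P(\ft)$ in the same way from the numbers
$\ell(v)-\min\ell+1$. We give probability measures the Prokhorov metric, which
induces weak convergence.

Let $[\lambda,\rho]$ be the smallest interval that carries the ISE, and let
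$P_\ISE$ be the pair formed by the measure $f_\ISE(x+\lambda)dx$ and the number
$\rho-\lambda\in(0,\infty)$. Let $\lambda_n$ and $\rho_n$ be $\eps$ times the
least and greatest labels of $\ft_n$.

\begin{othertheorem}[\cite{CS}]\label{thm:CS}
One has $\lambda_n\to\lambda$ and $\rho_n\to\rho$ in law.
\end{othertheorem}

\begin{theorem}[{\cite[Theorem 4]{Ch10}}]
The pair $P(\fq_n)$ converges in law to $P_\ISE$ biased by $W^g$. That is, for
every bounded continuous $F$,
$$
\E\left[F(P(\fq_n))\right]\longrightarrow
\frac{\E\left[W^gF(P_\ISE)\right]}{\E[W^g]}.
$$
\end{theorem}

\begin{proof}
We may assume that $F$ is $1$-Lipschitz and bounded by $1$. Let $\fq$ be
obtained from $(\ft,c_*)\in\mathcal W_{g,n}$ through Corollary~\ref{cor:lab} and
Theorem~\ref{thm:MS}. Its distances are the numbers $\ell(v)-\min\ell+1$, with
$2g$ repeated values removed and one zero added. Hence
$F(P(\fq))=F(P(\ft))+O(1/n)$. Applying Lemma~\ref{lem:lab} to $G=F\circ P$ and
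to $G=1$, and dividing, we obtain
$$
\E\left[F(P(\fq_n))\right]
=\frac{\E\left[W_n^gF(P(\ft_n))\right]}{\E[W_n^g]}+O(n^{-1/4}).
$$
Both $W_n$ and $P(\ft_n)$ are functions of $X_n$, so we can use the coupling of
the previous proof. There $W_n^g\to W^g$ in $L^1$, and it is enough to show that
$P(\ft_n)\to P_\ISE$ in probability. The measure in $P(\ft_n)$ is the image of
$f_n(x+\lambda_n)dx$ under a rounding that moves points by at most $\eps$, and
$f_n\to f_\ISE$ in $L^1$. So we only need $\lambda_n\to\lambda$ and
$\rho_n\to\rho$ in probability.

For this we adapt an argument of \cite{Ch10}, credited there to a referee. The
convergence of $f_n$ forces $\liminf\rho_n\geq\rho$. The negative part of the
bounded variable $D_n=\arctan\rho_n-\arctan\rho$ thus tends to $0$ almost
surely. Since $\E[D_n]\to0$ by Theorem~\ref{thm:CS}, we get $\E|D_n|\to0$. The
case of $\lambda_n$ is symmetric.
\end{proof}

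\section*{A concluding remark}

The generating series of \cite{CMS,Ch10} give one piece of information beyond
the theorems proved here, namely a relative error $O(n^{-1/4})$ in the
asymptotics of $|\mathcal M_{g,n}|$. Our comparison of maps with trees has this
precision, but Theorem~\ref{thm:BMJ} carries no rate. To recover that error term
along the present lines, one would need the speed of convergence of
$\E[W_n^g]$, which is a question about plane trees only.

\end{document}
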